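# Median intervals are prediction intervals: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medarametla and Candès proved that distribution-free inference for a conditional median is equivalent to distribution-free prediction, up to a factor of two in the error level. The known proof of the hard direction compares two sampling schemes in total variation. We replace that comparison by linearity of expectation, which reduces the proof to one paragraph with no auxiliary lemma. We also give a short exact calculation for their sharpness theorem. Finally, the same count proves a stronger theorem, which shows that their interval has asymptotically optimal length under Gaussian noise at confidence levels of 80% and above.

## 1. The theorem and previous work

Fix $n,d\ge1$ and $\alpha,q\in(0,1)$. A *procedure* maps $n$ training points in $\mathbb R^d\times\mathbb R$ and a query $x\in\mathbb R^d$ to a set $C(x)\subseteq\mathbb R$. It may use an independent random seed. It need not treat the training points symmetrically or output intervals. As usual, the event $y\in C(x)$ is assumed jointly measurable in the training points, the seed, $x$ and $y$.

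Unless stated otherwise, the training points and a test point $(X,Y)$ are i.i.d. from a law $P$, whose covariate marginal is $P_X$. Let $t_P$ be a conditional $q$-quantile, so that almost surely
$$
\mathbb P\{Y\le t_P(X)\mid X\}\ge q,\qquad \mathbb P\{Y\ge t_P(X)\mid X\}\ge 1-q .
$$
Any measurable convention for non-unique quantiles is allowed. A procedure is *$(q,\alpha)$-valid* if
$$
\mathbb P\{t_P(X)\notin C(X)\}\le\alpha\qquad\text{for every }P .
$$

**Theorem 1 (Medarametla–Candès [1]).**

**(a)** If a procedure is $(q,\alpha)$-valid, then $\mathbb P\{Y\notin C(X)\}\le\alpha$ for every $P$ with $P_X$ nonatomic.

**(b)** If a procedure outputs intervals and $\mathbb P\{Y\notin C(X)\}\le\min(q,1-q)\,\alpha$ for every $P$, then it is $(q,\alpha)$-valid.

For $q=1/2$ these are Theorems 5 and 6 of [1]. The case of general $q$ is in the remarks that follow them. Part (a) is the substantial direction, and it is the reason median intervals cannot shrink to a point as $n$ grows. The statement in [1] says "nonatomic $P$", while its proof specifies nonatomic $P_X$. Remark 2 below shows that this reading is necessary.

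### Previous proofs

The simplest proof of (a) that I know in the literature is the *sample–resample* argument. It is used in [1], following Barber [2], who builds on Vovk, Gammerman and Shafer [3, Proposition 5.1]. The monograph [4] states the median result as Theorem 11.4 and packages the method as a general lemma; see [5] for a recent application. After drawing a pool of $M$ points from $P$, the argument has five steps:

1. Sample from the pool without replacement, and identify the marginal law as $P^{n+1}$.
2. Sample from the pool with replacement, and apply validity.
3. Bound the probability of a collision.
4. Show that the two schemes agree in the absence of collisions, and deduce a total variation bound.
5. Transfer coverage from one scheme to the other, and let $M\to\infty$.

Related impossibility results instead partition the covariate space and randomize the response law on each cell [6, 7]. That route needs both a fine partition and a comparison of two experiments.

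### What is new

- **The proof of (a).** We keep the random pool of [2, 3], but never compare two experiments. Validity bounds a sum of nonnegative terms, and we take the expectation of that sum. Sampling without replacement, the collision bound, total variation and the transfer step are all removed. Separating the distinct-index terms of such a sum is a classical device from the theory of U-statistics [8].
- **The proof of sharpness.** Theorem 3 of [1] is proved there with generating functions and binomial tail estimates. Section 3 replaces these by an exact identity.
- **A stronger theorem.** Section 4 shows that the factor of two between (a) and (b) is a real cost, addressing a question raised in [1, Section 3].

The proof of (b) and the coverage arguments in Section 3 are condensed from [1] and included for completeness. I claim no new idea in them. Section 2 alone is a complete proof of Theorem 1.

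## 2. Proof of Theorem 1

For points $z_i=(x_i,y_i)$, let $h(z_1,\dots,z_{n+1})$ be the probability, over the seed, that the procedure trained on $z_1,\dots,z_n$ has $y_{n+1}\notin C(x_{n+1})$. Put
$$
p=\mathbb P\{Y\notin C(X)\}=\int h\,dP^{n+1}.
$$

**Proof of (a).** Let $Z_1,\dots,Z_M$ be i.i.d. from $P$, with $M>n$. Almost surely their covariates are distinct. Under the uniform law on these points, the response is then a function of the covariate, so it equals its own conditional quantile. Validity for this law says exactly that
$$
\sum_{i_1,\dots,i_{n+1}=1}^{M}h(Z_{i_1},\dots,Z_{i_{n+1}})\le\alpha M^{n+1}.
$$
Take expectations. Every term is nonnegative, and every term with distinct indices has mean $p$. Hence
$$
M(M-1)\cdots(M-n)\;p\le\alpha M^{n+1}. \tag{1}
$$
This holds for all $M>n$, and comparing leading coefficients gives $p\le\alpha$. ∎

**Proof of (b).** Condition on the training data, the seed and $X$. This fixes $C(X)$ and $t=t_P(X)$, while $Y$ keeps its conditional law given $X$. An interval that misses $t$ misses all of $(-\infty,t]$ or all of $[t,\infty)$. These half-lines have conditional probability at least $q$ and $1-q$ respectively. Therefore
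$$
\mathbb P\{Y\notin C(X)\}\ge\min(q,1-q)\,\mathbb P\{t_P(X)\notin C(X)\}, \tag{2}
$$
which proves (b). ∎

**Remark 1 (the count loses nothing).** Let $c_M=M(M-1)\cdots(M-n)/M^{n+1}$. For fixed $M$, inequality (1) uses validity only for uniform laws on $M$ points with distinct covariates, and gives $p\le\min(1,\alpha/c_M)$.

This bound is best possible for every $M>n$. Consider the procedure that outputs $\varnothing$ with probability $\min(1,\alpha/c_M)$ when its $n+1$ covariates are distinct, and outputs $\mathbb R$ in all other cases. It is valid for all those uniform laws and attains the bound.

**Remark 2 (the hypothesis on $P_X$).** It is not enough for the joint law $P$ to be nonatomic. Given $x$, order the $\nu$ training responses whose covariate equals $x$, and set $Y_{(0)}=-\infty$ and $Y_{(\nu+1)}=\infty$. Output the classical sign-test interval $[Y_{(k)},Y_{(\nu+1-k)}]$, where $k$ is the largest integer with $\mathbb P\{\mathrm{Bin}(\nu,1/2)<k\}\le\alpha/2$.

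Conditioning on the covariates shows that this procedure is $(1/2,\alpha)$-valid. But if $X\equiv0$ and $Y$ is uniform on $[0,1]$, it covers $Y$ with probability $(n+1-2k)/(n+1)$, which tends to $0$.

## 3. Coverage and sharpness of the algorithms

Both algorithms of [1] fit scores on one part of the training data and evaluate them on the remaining $n_2$ calibration points. Put $N=n_2+1$. The calibration scores and the test score are $N$ exchangeable numbers.

For an integer $j\ge0$, call one of these scores *$j$-high* if fewer than $j$ of the others are at least as large. At most $j$ scores are $j$-high, because the smallest of any $j+1$ scores is not. By exchangeability,
$$
\mathbb P\{\text{the test score is $j$-high}\}
=\frac{\mathbb E[\text{number of $j$-high scores}]}{N}\le\frac jN. \tag{3}
$$
This is the standard conformal rank argument [3].

**The median algorithm ([1, Theorem 1]).** The output is $[\hat\mu(x)-\rho,\hat\mu(x)+\rho]$. Here $\rho$ is the $j$-th largest calibration residual $|Y_i-\hat\mu(X_i)|$, with $j=\lfloor\alpha N/2\rfloor$, and $\rho=\infty$ if $j=0$.

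The interval misses $Y$ exactly when the test residual is $j$-high. By (3), this has probability at most $\alpha/2$. By (2), the algorithm is $(1/2,\alpha)$-valid.

**The quantile algorithm ([1, Theorem 2]).** Take $r,s\ge0$ with $r+s=\alpha$, and scores $f^{\rm lo}(x,y)$ and $f^{\rm hi}(x,y)$ that are nondecreasing in $y$. The output is $C^{\rm lo}(x)\cap C^{\rm hi}(x)$, where:

- $C^{\rm lo}(x)$ consists of the $y$ for which $f^{\rm lo}(x,y)$ is at least the $(\lceil rqN\rceil-1)$-th smallest calibration value of $f^{\rm lo}$;
- $C^{\rm hi}(x)$ consists of the $y$ for which $f^{\rm hi}(x,y)$ is at most the $\lfloor s(1-q)N\rfloor$-th largest calibration value of $f^{\rm hi}$.

A nonpositive rank imposes no constraint. Apply (3) to $-f^{\rm lo}$ and to $f^{\rm hi}$. The two sets miss $Y$ with probability at most $rq$ and $s(1-q)$ respectively.

The first set is closed upward, so if it misses $t$ it misses $(-\infty,t]$. Thus (2) holds for it with constant $q$. Likewise, (2) holds for the second set with constant $1-q$. The intersection therefore misses $t_P(X)$ with probability at most $r+s=\alpha$.

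**Sharpness ([1, Theorem 3]).** Let $X$ be uniform on $[-1/2,1/2]$. Let $Y=BX$, where $B$ is an independent Bernoulli variable with mean $\theta=1/2+\delta$ and $0<\delta<1/2$. The conditional median is $X$. Run the median algorithm with $\hat\mu=0$.

The interval always contains $0$, so it misses $Y$ exactly when $B=1$ and it misses $X$. Hence
$$
\mathbb P\{Y\notin C(X)\}=\theta\,\mathbb P\{X\notin C(X)\}.
$$
Among the $N$ residuals, $K\sim\mathrm{Bin}(N,\theta)$ are nonzero, and these are almost surely distinct. A zero residual is never $j$-high, since $j\le N-1$. So exactly $\min(j,K)$ residuals are $j$-high, and (3) gives
$$
\mathbb P\{X\notin C(X)\}=\frac{\mathbb E\min(j,K)}{\theta N}.
$$
As $N\to\infty$, we have $j/N\to\alpha/2$ and $K/N\to\theta>\alpha/2$ in probability. The right side therefore tends to $\alpha/(1+2\delta)$. Given $\eta>0$, choose $\delta$ so that this limit exceeds $\alpha-\eta$. The median coverage is then at most $1-\alpha+\eta$ for all large $n_2$. ∎

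## 4. The same count recovers the factor of two

Theorem 1(a) forces predictive error at most $\alpha$, whereas the median algorithm has predictive error at most $\alpha/2$. Medarametla and Candès suggest that a better algorithm might exploit this gap. The next result limits that possibility.

Using an auxiliary target to bound length follows an idea of Barber [2, Lemma 1] for conditional means of binary responses. I have not found the following statements for medians in the literature.

**Theorem 2.** Let the procedure be $(1/2,\alpha)$-valid and let $P_X$ be nonatomic. Let $R$ be a probability law on $\mathbb R^d\times\mathbb R$ with $R_X=P_X$ and $R\le2P$ as measures. If the procedure is trained on i.i.d. data from $P$, and $(X,T)\sim R$ is independent of the data and seed, then
$$
\mathbb P\{T\notin C(X)\}\le\alpha .
$$

**Proof.** First suppose that $\theta R\le P$ for some $\theta\in(1/2,1)$. Then $P=\theta R+(1-\theta)S$ for a probability law $S$ with $S_X=P_X$.

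Draw $M$ i.i.d. triples $(X_i,T_i,T_i')$, taking $X_i\sim P_X$ and then drawing $T_i$ and $T_i'$ from the conditional laws of $R$ and $S$ at $X_i$. The random measures
$$
Q_i=\theta\,\delta_{(X_i,T_i)}+(1-\theta)\,\delta_{(X_i,T_i')}
$$
have mean $P$. Almost surely the $X_i$ are distinct. Since $\theta>1/2$, the unique conditional median at $X_i$ under $M^{-1}\sum_iQ_i$ is then $T_i$. Validity for this law says that
$$
\sum_{i_1,\dots,i_{n+1}=1}^M\int h\big(z_1,\dots,z_n,(X_{i_{n+1}},T_{i_{n+1}})\big)\,Q_{i_1}(dz_1)\cdots Q_{i_n}(dz_n)\le\alpha M^{n+1}.
$$
By independence and Tonelli's theorem, each term with distinct indices has mean $\int h\,d(P^n\otimes R)$. As in (1), this mean is at most $\alpha$.

In general, for $0<\eta<1$ we have $(1-\eta)R+\eta P\le(2-\eta)P$. Applying the first case to this mixture gives $(1-\eta)\int h\,d(P^n\otimes R)\le\alpha$. Let $\eta\to0$. ∎

Taking $R=P$ recovers Theorem 1(a) for the median. Taking $dR=2\cdot\mathbf 1_A\,dP$, for a set $A$ with $P(A\mid X)=1/2$ almost surely, gives
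$$
\mathbb P\{Y\notin C(X),\ (X,Y)\in A\}\le\alpha/2 .
$$
For example, when the conditional laws are continuous, misses outside the conditional interquartile range have total probability at most $\alpha/2$.

Below, $|C|$ denotes Lebesgue measure and $z_u$ the $u$-quantile of the standard normal law.

**Corollary 3.** Let $Y=\mu(X)+\varepsilon$, with $P_X$ nonatomic and $\varepsilon$ independent of $X$. Suppose $\varepsilon$ has an even density $f$ that is nonincreasing on $[0,\infty)$. Define $a>0$ by $\mathbb P\{|\varepsilon|>a\}=\alpha/2$.

**(i)** If $4af(a)\le1-\alpha$, then every $(1/2,\alpha)$-valid procedure satisfies $\mathbb E|C(X)|\ge2a$, at every sample size.

**(ii)** If $\varepsilon\sim\mathcal N(0,\sigma^2)$ and $\alpha\le1/5$, the condition in (i) holds, so
$$
\mathbb E|C(X)|\ge2\sigma z_{1-\alpha/4}.
$$
The median algorithm attains this bound in the limit whenever $n_2\to\infty$ and $\mathbb E(\hat\mu(X)-\mu(X))^2\to0$.

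**Proof.** (i) Put $I=[-a,a]$ and $\lambda=2f(a)$. We have $\lambda>0$ because $f$ has positive mass beyond $a$. For $\tau\in[0,1]$, define
$$
g=2f\ \text{ outside }I,\qquad g=(1-\tau)\lambda+2\tau f\ \text{ on }I.
$$
The mass of $g$ outside $I$ is $\alpha$. Its mass on $I$ is $4af(a)\le1-\alpha$ when $\tau=0$, and $2-\alpha$ when $\tau=1$. So we can choose $\tau$ to make $g$ a probability density. By monotonicity, $g\le2f$ everywhere, $g\ge\lambda$ on $I$, and $g\le\lambda$ outside $I$.

Let $\kappa(u)=\mathbb P\{\mu(X)+u\in C(X)\}$, so that $\mathbb E|C(X)|=\int\kappa$. We may assume this is finite. Apply Theorem 2 to $T=\mu(X)+\xi$, where $\xi$ is independent with density $g$. It gives
$$
\int\kappa g\ge1-\alpha=\int_Ig .
$$
As in the Neyman–Pearson lemma, $(\kappa-\mathbf 1_I)(\lambda-g)\ge0$ pointwise. Integrating,
$$
\lambda\Big(\int\kappa-2a\Big)\ge\int(\kappa-\mathbf 1_I)\,g\ge0 .
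$$

(ii) Here $a/\sigma=z_{1-\alpha/4}>1.64$. For the standard normal density $\phi$, the function $u\phi(u)$ decreases on $[1,\infty)$. Hence
$$
4af(a)\le4(1.64)\phi(1.64)<0.7<1-\alpha .
$$

For attainment, write the calibration residuals as $|\varepsilon_i-\Delta_i|$, where $\Delta_i=\hat\mu(X_i)-\mu(X_i)$. For each $\eta>0$, Markov's inequality shows that the fraction of indices with $|\Delta_i|>\eta$ tends to $0$ in probability. With the law of large numbers, it follows that the empirical distribution function of the residuals converges pointwise in probability to that of $|\varepsilon|$.

This limit is continuous and strictly increasing on $[0,\infty)$, and $j/n_2\to\alpha/2$. Thus $\rho\to a$ in probability. Also $j\rho^2\le\sum_i(\varepsilon_i-\Delta_i)^2$, so $\mathbb E\rho^2$ is eventually bounded. By uniform integrability, $\mathbb E|C(X)|=2\,\mathbb E\rho\to2a$. ∎

At $\alpha=0.1$, the optimal limiting length is therefore about $3.92\sigma$. Predictive coverage at level $1-\alpha$, which is all that Theorem 1(a) supplies, would allow about $3.29\sigma$.
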